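\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\UH}{U_H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\AGamL}{A\Gamma L}
\DeclareMathOperator{\PGamL}{P\Gamma L}
\DeclareMathOperator{\PGamU}{P\Gamma U}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb F}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}

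\title{Geometries with trialities arising from partial linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangle complex of a rank two geometry is a rank three incidence system with a triality. Delaby, Leemans and Tranchida determined the finite linear spaces whose triangle complex is a firm, residually connected and flag-transitive geometry. We extend their classification to all finite rank two geometries of gonality at least three, with no assumption on the diameter. Up to duality, the new cases are a family of covers of Desarguesian affine planes and five sporadic geometries: three nets, a partial geometry for $A_9$, and the neighbourhood geometry of the Hoffman--Singleton graph. All the new triangle complexes are thick, and only the last one has dualities.
\end{abstract}

\maketitle

\section{Introduction}

A triality of an incidence geometry is a symmetry of order three that permutes three types cyclically. The classical example comes from the quadric studied by Tits \cite{Tits}. Flag-transitive geometries with trialities but no dualities are harder to find. Thin ones have been obtained from Suzuki groups \cite{LST} and from symmetric and alternating groups \cite{Delaby}, and every finite group is now known to be the group induced on the types of some regular hypertope \cite{LSpT}.

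The first infinite family of thick examples is due to Delaby, Leemans and Tranchida \cite{DLT}. They attach to a rank two geometry $\Gamma$ its triangle complex $\Delta(\Gamma)$ (Construction~\ref{con}) and prove the following theorem. Their list also contains the unital $\UH(2)$, which is $\AG(2,3)$.

\begin{theorem}[\cite{DLT}]\label{old}
Let $\Gamma$ be a finite linear space. Then $\Delta(\Gamma)$ is firm, residually connected and flag-transitive if and only if $\Gamma$ is $\PG(2,q)$, $\AG(2,q)$ with $q\ge3$, or the hermitian unital $\UH(4)$.
\end{theorem}

The arXiv version of \cite{DLT} closes by raising the case of geometries of gonality three other than linear spaces, for which no example had been found. We settle this case.

Call an additive subgroup $W$ of $\F_q$ \emph{admissible} if $|W|\ge3$, the stabiliser of $W$ in $\GamL(1,q)$ is transitive on $W\sm0$, and the quotients of nonzero elements of $W$ generate $\F_q^*$. To such a subgroup corresponds a $(q/|W|)$-fold cover $\AG(2,q;W)$ of the affine plane, with $\AG(2,q;\F_q)=\AG(2,q)$. This cover and the other geometries below are defined in Section~\ref{sec:ex}.

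\begin{theorem}\label{main}
Let $\Gamma$ be a finite rank two geometry of gonality at least three. Then $\Delta(\Gamma)$ is a firm, residually connected and flag-transitive geometry if and only if $\Gamma$ or its dual is one of the following:
\begin{enumerate}
\item a projective plane $\PG(2,q)$;
\item a geometry $\AG(2,q;W)$ with $W$ admissible;
\item the hermitian unital $\UH(4)$;
\item one of the nets $\mathcal N(16,9)$, $\mathcal N(16,8)$, $\mathcal N(25,6)$;
\item the partial geometry $\mathcal C$ with parameters $(7,8,4)$ and group $A_9$;
\item the neighbourhood geometry $\mathcal H$ of the Hoffman--Singleton graph.
\end{enumerate}
In all cases $\Aut(\Delta(\Gamma))\cong\Aut(\Gamma)$. The geometry $\Delta(\Gamma)$ has dualities exactly in cases (1) and (6). It is thick unless $\Gamma$ or its dual is $\PG(2,2)$ or $\AG(2,3)$.
\end{theorem}

The rank two geometries in this list come from known objects. The collinearity graphs in (2) are the quotients of the Thas--Somma graphs, see \cite[Section 12.5]{BCN}. The nets $\mathcal N(16,9)$ and $\mathcal N(25,6)$ are among the exceptional rank three partial linear spaces of \cite{BDFP}. The geometry $\mathcal C$ was found in \cite{Cohen,DDT}, and $\mathcal H$ is one of the semipartial geometries of \cite{DT}.

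The proof uses Theorem~\ref{old} and the classification of finite $2$-transitive groups. It proceeds by studying the kernels of vertex stabilisers, as in the theory of $s$-transitive graphs \cite{Weiss}.

Section~\ref{sec:prelim} collects definitions and facts on $2$-transitive groups. Section~\ref{sec:crit} translates the problem into a condition on $\Gamma$, and Section~\ref{sec:ex} checks this condition for the examples. Sections~\ref{sec:local}--\ref{sec:intr} show that there are no others. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{BC}. An incidence system is a \emph{geometry} if every flag lies in a chamber. It is \emph{firm} (\emph{thick}) if every flag that is not a chamber lies in at least two (three) chambers. It is \emph{residually connected} if all residues of rank at least two, including the geometry itself, are connected. It is \emph{flag-transitive} if its type-preserving automorphisms are transitive on chambers. A \emph{duality} is a symmetry of order two that exchanges two types.

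We identify a rank two geometry $\Gamma$ with its incidence graph. Gonality at least three means that two points lie on at most one line. We view lines as sets of points and write $\Gamma(p)$ for the set of lines through $p$. A \emph{triangle} is an ordered triple of pairwise collinear points that are not on one line. A \emph{$3$-path} is a path with three edges.

\begin{construction}[\cite{DLT}]\label{con}
The elements of type $i\in\mathbb Z/3$ of $\Delta(\Gamma)$ are the triples $(p,L,i)$ with $p\in L$. The elements $(p,L,i)$ and $(p',L',i+1)$ are incident when $L\cap L'=\{p\}$ and $p\ne p'$. Shifting $i$ is a triality.
\end{construction}

Groups act on the right. Subscripts denote stabilisers, and $K^\Omega$ is the group induced by $K$ on $\Omega$. We use Dickson's list of subgroups of $\PGL(2,q)$ \cite[II.8]{Hup}, and we use \cite{Atlas} for facts on small simple groups.

Let $Y$ be a finite $2$-transitive group of degree at least $5$, and let $p\neq y$ be points. Then $Y$ is of one of the following kinds; see \cite[Chapter 7]{Cam}, \cite[Appendix 1]{Lie} and \cite[Chapters XI, XII]{HB}.

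\begin{itemize}
\item \emph{Affine}, in characteristic $\ell$. Either $Y_p\le\GamL(1,q)$; or $Y_p$ has a normal subgroup $\SL(d,q)$, $\Sp(2d,q)'$ or $G_2(q)'$ acting naturally; or the degree is $\ell^2$ and $\ell\nmid|Y_p|$; or $Y_p$ is $A_7$ in degree $2^4$ or $\SL(2,13)$ in degree $3^6$; or the degree is $3^4$ and $Y_p$ has a normal subgroup $2^{1+4}$ or $\SL(2,5)$. The group $Y_{py}$ is cyclic in the first and third cases, for $\SL(2,13)$ in degree $3^6$, and for the solvable groups of degree $3^4$. Its order divides $12$ for $\SL(2,5)$ in degree $3^4$.
\item \emph{Rank one}, with socle $\PSL(2,r)$, $\PSU(3,r)$, $\Sz(r)$, or $\Ree(r)$ with $r>3$. Here $Y_p=O{:}Y_{py}$ with $O$ regular, and every normal subgroup of $Y_p$ contains $O$ or lies in $\Phi(O)$. The group $Y_{py}$ is faithful and irreducible on $\bar O=O/\Phi(O)$. Its diagonal subgroup $D$ is cyclic and self-centralising, and $Y_{py}/D$ is a group of field automorphisms. The intersection of $D$ with the socle is the \emph{torus}.
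\item Groups with socle $\PSL(d,r)$, $d\geq3$, acting on projective points.
\item Groups with $Y_p$ almost simple: $A_m$ and $S_m$ for $m\ge6$, $\Sp(2d,2)$ for $d\geq3$, $\PSL(2,11)$ of degree $11$, $A_7$ of degree $15$, and the groups whose socle is a Mathieu group, $HS$ or $Co_3$.
\item $\Ree(3)=\PGamL(2,8)$ of degree $28$, with $Y_p=9{:}6$.
\end{itemize}

The next lemma is read off from this list. Transitivity refers to the points other than $p$.

\begin{lemma}\label{list}
Let $A\trianglelefteq Y_p$.
\begin{enumerate}
\item If $A$ is transitive, then $Y_p/A$ is supersolvable and $C_{Y_p}(A)$ is abelian.
\item Suppose that $Y_p/A$ is supersolvable and $A_y$ is abelian. Then $Y$ is affine, of rank one, $\Ree(3)$ or $\PSL(3,2)$. If $Y$ is affine, then $Y_p\le\GamL(1,q)$, or the degree is $\ell^2$, or $A$ has one of the following as a characteristic subgroup $A_0$: $\SL(2,q)$ in degree $q^2$ with $q$ not prime, $\SL(2,5)$ or $2^{1+4}$ in degree $3^4$, or $\SL(2,13)$ in degree $3^6$.
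\item If $A$ is transitive, $A_y$ is cyclic and $Y_p/A$ is not nilpotent, then $Y$ is of rank one or $Y=\AGL(2,3)$.
\end{enumerate}
\end{lemma}

\section{The triangle complex of a partial linear space}\label{sec:crit}

Let $\Gamma$ be finite of gonality at least three, and let $G\le\Aut(\Gamma)$. For a triangle $(p,y,x)$ with sides $L=py$, $M=yx$ and $N=xp$, put
\[
B=G_{pL},\quad K=G_{NpL},\quad K^*=G_{pLy},\quad P=G_{NpLy},\quad P'=G_{xNpL},\quad P''=G_{pLyM}.
\]
Let $H$ be the stabiliser of the triangle. We call $(\Gamma,G)$ \emph{good} if $\Gamma$ is connected with all valencies at least two, every $3$-path lies in at least two hexagons, $G$ is transitive on triangles, and
\begin{equation}\label{gen}
B=\gen{P',P''}.
\end{equation}

\begin{proposition}\label{crit}
The system $\Delta(\Gamma)$ is a firm, residually connected and flag-transitive geometry if and only if $(\Gamma,G)$ is good for some $G$. In that case $\Aut(\Delta(\Gamma))\cong\Aut(\Gamma)$, and $\Delta(\Gamma)$ has a symmetry exchanging two types if and only if $\Gamma$ is self-dual.
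\end{proposition}

\begin{proof}
Flags of type $\{i,i+1\}$ correspond to $3$-paths, and chambers correspond to triangles. The residue of $(p,L,1)$ consists of the points off $L$ collinear with $p$ and the lines meeting $L$ in a point other than $p$, with the incidence of $\Gamma$. If $G$ is transitive on triangles, then $B$ is edge-transitive on this residue, and $P',P''$ are the stabilisers of the ends of the edge $\{x,M\}$. So the residue is then connected exactly when \eqref{gen} holds.

Suppose that $\Delta(\Gamma)$ has the stated properties. Then $\Gamma$ is connected, all valencies are at least three, and every $3$-path lies in the same number $\lambda\geq2$ of hexagons. Collinearity between $L\sm p$ and $N\sm p$ is a $\lambda$-regular bipartite graph. Hence all lines have the same size $s+1$. Dually, all points are on $t+1$ lines.

We now count as in \cite{DLT}. Two elements of type $i$ have $(t-1)s$ common neighbours of type $i+1$ if they share their point, and at most $s-1$ otherwise. The dual statement holds for lines and type $i-1$. So an automorphism of $\Delta(\Gamma)$ has the form $(p,L,i)\mapsto(f_i(p),g_i(L),i)$. Moreover, $p\in L'$ if and only if some $(p,L,i)$ is incident with some $(p',L',i+1)$. Thus $p\in L'$ is equivalent to each of $f_i(p)\in g_i(L')$ and $f_i(p)\in g_{i+1}(L')$. It follows that $g_i$ and $f_i$ do not depend on $i$. Hence $\Aut(\Delta(\Gamma))=\Aut(\Gamma)$, and $(\Gamma,\Aut(\Gamma))$ is good.

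The same argument applies to isomorphisms. Dualising $\Gamma$ reverses the cyclic order of the types, which gives the last assertion.

Conversely, let $(\Gamma,G)$ be good. Only the connectedness of $\Delta(\Gamma)$ remains to be checked. It holds because $\Gamma$ is connected and two elements of one type that share a point or a line have a common neighbour.
\end{proof}

For a good pair we keep the parameters $s,t,\lambda$ and put $\alpha=\lambda+1$. Let $\Lambda$ be the set of the $\alpha$ points of $L$ collinear with $x$, and let $\Lambda^*$ be the set of the $\alpha$ lines through $p$ that meet $M$. The groups
\[
F=G_{Lx}\quad\text{and}\quad F^*=G_{pM}
\]
are $2$-transitive on $\Lambda$ and $\Lambda^*$ respectively, with $F_p=P'$ and $F^*_L=P''$. Choose $\sigma\in F^*$ exchanging $y$ and $x$, and $\tau\in F$ exchanging $p$ and $y$. Then $P'=P^\sigma$ and $P''=P^\tau$. If $H=1$, then $\sigma^2=\tau^2=(\sigma\tau)^3=1$.

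\section{The examples}\label{sec:ex}

\subsection{Covers of affine planes}
Let $W$ be admissible. Make $E=\F_q^2\times(\F_q/W)$ a group by
\[
(v,a)(v',a')=(v+v',\,a+a'+\det(v,v')).
\]
The points of $\AG(2,q;W)$ are the elements of $E$. Its lines are the right cosets of the subgroups $\F_qv\times0$ with $v\ne0$.

\begin{proposition}\label{exW}
The geometry $\AG(2,q;W)$ is good for its automorphism group.
\end{proposition}

\begin{proof}
The group $E$ acts by right multiplication. An element of $\GamL(2,q)$ acts on determinants through an element of $\GamL(1,q)$, and it acts on $E$ if the latter stabilises $W$. The points collinear with the identity $p$ are the $(v,0)$. Two of them with independent $v,v'$ are collinear exactly when $\det(v,v')\in W$. So $\lambda=|W|-1$, and the group is transitive on triangles. By Theorem~\ref{old} we may assume $q>3$, so that $\lambda\ge3$.

Let $L$ be the first axis. Its stabiliser $B_0$ in $\SL(2,q)$ is regular on the points of the residue of $(p,L,1)$, which are the vectors $(a,h)$ with $h\ne0$. A line of the residue through $(b,0)$ contains a point of the residue at height $h$ whenever $bh\in W\sm0$. By admissibility, a component of the residue has points at every height. Its stabiliser in $B_0$ is therefore $B_0$ or a torus. An orbit of a torus lies on a hyperbola or on a line through the origin, so it has at most two points on $M$. As $\lambda\ge3$, the residue is connected.
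\end{proof}

Proper admissible subgroups exist. Let $f\in\F_2[Z]$ be primitive of degree $d\geq 2$, let $q=2^{2^d-1}$, and let $\varphi$ be the Frobenius map of $\F_q$. Then $W=\ker f(\varphi)$ has order $2^d$, and $\varphi$ is transitive on $W\sm0$. So $W$ is admissible when $q-1$ is prime, as happens for $d=2,3,5,7$. In odd characteristic one can take $W=\F_3+\F_3c$ in $\F_{81}$, where $c^4+c=1$. Here $c$ is primitive and $\xi\mapsto c\xi^3$ is transitive on $W\sm0$.

\subsection{Three nets}
A set of $t+1$ pairwise complementary subspaces of a vector space $E$, called \emph{components}, defines a net. Its points are the vectors, its lines are the cosets of the components, and $\lambda=t-1$. We take $p=0$ and write $u$ for the component parallel to $M$. A group $E{:}G_p$ is transitive on triangles if $G_p$ is $3$-transitive on the components and the stabiliser of three components is transitive on the nonzero vectors of each.

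The group $A_9<\Omega_8^+(2)$ permutes naturally a spread of nine totally singular $4$-spaces. This spread defines $\mathcal N(16,9)$. Omitting one component gives $\mathcal N(16,8)$, with $G_p=A_8$. The stabiliser in $A_9$ of a component acts on it as $\GL(4,2)$. Its subgroups $A_7$, $A_6=\Sp(4,2)'$ and $A_5=\SL(2,4)$ are transitive on the nonzero vectors. So both nets are triangle-transitive.

For the third net, let $e_1,\dots,e_6$ be vectors over $\F_5$ with sum zero, with $(e_i,e_i)=0$ and with $(e_i,e_j)=1$ for $i\neq j$. They span a nondegenerate $5$-space, which we embed in the space of the Klein quadric. The six corresponding planes of $\F_5^4$ define $\mathcal N(25,6)$. They are permuted by a group $G_p=4.S_6$ containing the scalars. The stabiliser $S_5$ of $e_1$ acts as $\PGL(2,5)$ on the $1$-spaces of the first component, and its natural subgroup $S_3$ is regular on them. So $B=\GL(2,5)$, the net is triangle-transitive, and $H=1$.

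\begin{proposition}\label{exN}
The three nets are good for these groups.
\end{proposition}

\begin{proof}
The group $\gen{P',P''}$ is $2$-transitive on $\Gamma(p)\sm L$. Consider first the nets of order $16$, where $B=A_8$ or $A_7$. If \eqref{gen} fails, then $\gen{P',P''}$ is $\AGL(3,2)$ or $\PSL(3,2)$ respectively, so it fixes a nonzero vector or a hyperplane of $L$. The only nonzero vector of $L$ fixed by $P''=B_{uy}$ is $y$, and $P'$ moves it. Since $N$ is dual to $L$, the only hyperplane fixed by $P'=K_x$ is $x^\perp\cap L$. The group $P''$ moves this hyperplane, because it moves $x$ along $M$. So \eqref{gen} holds.

For $\mathcal N(25,6)$, label $\Gamma(p)$ by $\F_5\cup\{u\}$ so that $F^*$ acts as $\AGL(1,5)$, $L=0$ and $N=1$. On the parallel classes, $P''=\gen{(1243)}$ and $\sigma=(01)(24)$. The group $K^*$ acts as one of the two groups $5{:}4$ that fix $0$ and contain $P''$. As $\tau$ normalises $K^*$, it acts as $(1u)(34)$ or as $(1u)(24)$.

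In the first case $P'$ and $P$ agree modulo scalars, so $\Lambda=\gen y$. The plane $\gen{x,y}$ then meets all six components. This is impossible, since no singular point is orthogonal to all the $e_i$. In the second case $P'$ acts as $\gen{(u243)}$, so $\gen{P',P''}$ maps onto $S_5$ and contains $\SL(2,5)$. Finally, $P''$ is cyclic of order $4$ and fixes $y$, so its elements have all determinants.
\end{proof}

\subsection{The partial geometry $\mathcal C$}
The points of $\mathcal C$ are the $120$ nonsingular vectors of the orthogonal space $\F_2^8$ above. Each hyperplane of a component gives a line, consisting of the eight points orthogonal to it. This is a partial geometry with $(s,t,\alpha)=(7,8,4)$, in which collinearity is orthogonality \cite{Cohen,DDT}.

For $G=A_9$ we have $G_p=\PGamL(2,8)$, $G_L=\AGL(3,2)$, $B=2^3{:}7{:}3$ and $K=7{:}3$. So $G$ is transitive on $3$-paths and $|P|=3$. As $P$ fixes only one point of $N\sm p$, the group $G$ is regular on triangles.

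Identify $\Gamma(p)$ with $\F_8\cup\{\infty\}$ so that $L=\infty$, $N=0$ and $P=\Aut(\F_8)$. The group $F^*\cong A_4$ fixes a unique element $u$. The group $P''$ is a conjugate of $P$ by a translation, so it fixes $\infty,u,u+1$. In the coordinate $1/(\xi+u)$, the group $O_2(F^*)$ consists of the translations by elements of trace zero. Hence
\begin{equation}\label{data}
\operatorname{Tr}(1/u)=0,\qquad \sigma\colon\xi\mapsto u^2/\xi,\qquad P'=B_{0,u^2},\qquad P''=B_{u,u+1}.
\end{equation}
So $\gen{P',P''}$ maps onto $7{:}3$ and has no fixed point in $\F_8$. Therefore $(\mathcal C,A_9)$ is good.

\subsection{The geometry $\mathcal H$}
The points of $\mathcal H$ are the vertices of the Hoffman--Singleton graph, and its lines are their neighbourhoods. Here $s=t=6$ and $\lambda=5$. For $G=\PSU(3,5).2$, the group $B=S_6$ acts inequivalently on $L\sm p$ and $\Gamma(p)\sm L$. So $G$ is transitive on $3$-paths with $P=5{:}4$, and hence $G$ is transitive on triangles. The group $\gen{P',P''}$ is $2$-transitive in both actions of degree six and contains odd permutations. It is therefore $S_6$, and $(\mathcal H,G)$ is good.

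\section{The local groups}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:intr}, $(\Gamma,G)$ is a good pair with $\lambda<s$ and $\lambda<t$. For a vertex $v$, let $Q_v$ be the kernel of $G_v$ on the neighbours of $v$. Put
\[
X=G_p^{\Gamma(p)},\qquad Y=G_L^L,\qquad A=Q_p,\qquad C=Q_L,\qquad J=(Q_N\cap K)^L.
\]
The groups $X$ and $Y$ are $2$-transitive, and $B$ is transitive on $(\Gamma(p)\sm L)\times(L\sm p)$. Transitivity and semiregularity refer to $L\sm p$ for $A$ and $J$, and to $\Gamma(p)\sm L$ for $C$. Every statement has a dual, in which $X,A,K^*,F^*,P'',\sigma$ are exchanged with $Y,C,K,F,P',\tau$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item The group $G_p$ is faithful on the points collinear with $p$. A subgroup of $H$ normalised by $P'$ and $P''$ is trivial.
\item If $P'$ induces a regular group on $\Lambda\sm p$, then $H=1$. Every prime divisor of $|P|$ divides $|P'^{\Lambda}|$.
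\item We have $Y_p=\gen{P'^L,Y_{py}}$. The set $\Lambda\sm p$ lies in no proper block of imprimitivity of $Y_p$, and it is not a block of $K$.
\item The index $|Y_p:K^L|=|Y_{py}:P^L|$ is the number of orbits of $C$. If $\tau$ normalises $P^L$, for instance if $Y_{py}$ is cyclic, then $C$ is transitive.
\item We have $J\trianglelefteq K^L$ and $J\le P'^L$. The element $\sigma$ induces an automorphism of $K^L/J$ that maps $P^LJ/J$ to $P'^L/J$. If $J$ is semiregular, then $C\cap H=1$, $F$ is faithful on $L$, and $C_N\cong J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ fix all vertices within distance two of a vertex $v$. A vertex at distance three from $v$ has at least two fixed neighbours, so it is fixed. Thus every neighbour of $v$ has the same property as $v$, and $g=1$. A subgroup of $H$ normalised by $P'$ and $P''$ is normal in $B$, so it fixes all points collinear with $p$.

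(2) The elements $\sigma$ and $\tau$ normalise $H$. So by (1), a characteristic subgroup of $H$ that is normal in $P'$ is trivial. For the first claim, apply this to $H$. If a prime $\pi$ does not divide $|P'^\Lambda|$, apply it to the subgroup generated by the $\pi$-elements of $P'$.

(3) The first two claims follow from \eqref{gen}. Suppose that $\Lambda\sm p$ is a block of $K$. Then $\Lambda\sm y$ is a block of $K^\tau$, which contains $P''$. As $P''$ fixes $p$, it stabilises $\Lambda$. Hence $B$ stabilises $\Lambda$, contrary to $\lambda<s$.

(4) All three numbers equal $|B:KC|$. If $\tau$ normalises $P^L$, then $P''\le PC$, and $B=KC$ by \eqref{gen}.

(5) We have $Q_N\cap K\le P'$, and $\sigma$ exchanges the normal subgroups $Q_N\cap K$ and $C_N$ of $K$. This gives the first two sentences. If $J$ is semiregular, then $Q_N\cap H\le Q_L$. By the symmetry of the triangle, $C\cap H=Q_L\cap Q_N=Q_L\cap Q_M$. This group is normalised by $P'$ and $P''$, so it is trivial. The remaining claims follow.
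\end{proof}

\begin{lemma}\label{edge}
We have $A\cap C=1$.
\end{lemma}

\begin{proof}
Write $Z_{pL}=Q_p\cap Q_L$, and suppose that $n=|Z_{pL}|>1$. As $Z_{pL}\le P$, this group meets $P'$, $P''$ and $H$ in the same subgroup, which is trivial by Lemma~\ref{basic}(1). Hence $n\le\lambda$. It also follows that $Z_{yM}$ is semiregular on $L\sm y$, and that the normal subgroups $Z_{p'L}$ of $C$, for $p'\in L$, meet pairwise trivially.

We have $[C,Z_{yM}]\le Q_L\cap Q_y=Z_{yL}$. So the $n$ conjugates of $Z_{pL}$ under $Z_{yM}$ lie in the group $Z_{pL}Z_{yL}$ of order $n^2$. Together with $Z_{yL}$ they cover it. Therefore the union $Z$ of all the $Z_{p'L}$ is a group, of order $1+(s+1)(n-1)$.

Take $1\ne b\in Z_{yM}$. Both $C_Z(b)$ and $[Z,b]$ lie in $Z_{yL}$, so $|Z|\le n^2$. This gives $s\le n\le\lambda$, a contradiction.
\end{proof}

We may thus regard $A$ as a normal subgroup of $Y_p$ and $C$ as a normal subgroup of $X_L$, with
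\[
Y_p/A\cong B/AC\cong X_L/C.
\]
The normal subgroup $E_p=\gen{Q_{L'}:L'\in\Gamma(p)}$ of $G_p$ centralises $A$.

\begin{lemma}\label{thick}
We have $\lambda\ge3$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=2$. Then $H=1$, and $B$ is dihedral of order $2st$. So $Y_{py}$ and $X_{LN}$ have order at most two, and $A$ and $C$ are transitive by Lemma~\ref{basic}(4). As $s,t\geq3$, the group $A\times C$ is the cyclic subgroup of order $st$ of $B$. Now $C_{G_p}(A)$ induces on $\Gamma(p)$ a $2$-transitive group with point stabiliser $C$, that is, $\AGL(1,t+1)$. The group $P$ acts as a field automorphism inverting $C$, so $t=3$. Dually $s=3$, and $A\times C$ is not cyclic.
\end{proof}

In particular, $X$ and $Y$ have degree at least $5$. If $Y$ is affine, we regard $L$ as a vector space over the prime field $\F_\ell$, with $p=0$.

\begin{lemma}\label{aff}
Let $Y$ be affine.
\begin{enumerate}
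\item If $\Lambda$ is not a subspace, then taking linear parts embeds $F^L$ in $Y_p$, and the image contains no scalar other than $1$. If moreover $C$ is transitive, then $J=1$.
\item If $|L|=\ell^2$, then $\Lambda$ is not a subspace, $F^L\cong\AGL(1,\ell)$ and $\alpha=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The translations in $F^L$ form a normal subgroup. If it is nontrivial, then it is transitive on $\Lambda$, and $\Lambda$ is a subspace. So $F^L$ embeds. An element with scalar linear part is then central in $F^L$, so it fixes $\Lambda$ pointwise and is trivial. If $C$ is transitive, then $J$ is normal in $Y_p$ and hence in $F^L$. So $J$ fixes $y$, and $J=1$.

(2) By Lemma~\ref{basic}(3), $\Lambda\neq\gen y$. By (1), $F^L$ embeds in $\PGL(2,\ell)$. Its derived group has odd order, since it embeds in $\SL(2,\ell)$ and avoids $-1$. By Dickson's list, $F^L$ is cyclic, dihedral or contained in $\AGL(1,\ell)$. It acts $2$-transitively on $\alpha\ge4$ points, and the claim follows.
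\end{proof}

\section{The case of a transitive kernel}\label{sec:tr}

In this section $C$ is transitive. Thus $K^L=Y_p$, $P^L=Y_{py}$ and $G_p=E_pK$. The group $Q_y\cap K^*$ centralises $C$, so it induces a semiregular group on $\Gamma(p)\sm L$. By the dual of Lemma~\ref{basic}(5), $A\cap H=1$, the group $F^*$ is faithful on $\Gamma(p)$, and $A_y$ embeds in $C_{X_L}(C)$. So $A_y$ is abelian and $Y_p/A$ is supersolvable, by Lemma~\ref{list}(1).

\subsection{The group induced on a line}

\begin{lemma}\label{Ytype}
Either $Y$ is of rank one or $Y\le\AGamL(1,q)$.
\end{lemma}

\begin{proof}
We exclude the other groups of Lemma~\ref{list}(2), using Lemma~\ref{basic}(5).

If $Y=\PSL(3,2)$, then $Y_{py}$ and the intransitive normal subgroup $J$ are $2$-groups. So $\lambda=4$, but $5\nmid|Y|$. If $Y=\Ree(3)$, then $|Y_{py}|=2$, so $J\ne1$. Then $F^L$ contains the normal subgroups of order $3$ of $Y_p$ and $Y_y$. These generate $\PSL(2,8)$, so $\Lambda=L$. If $Y$ is affine of degree $\ell^2$, then by Lemma~\ref{aff}(2), $\ell$ divides $|Y_p|$ and hence $|Y_{py}|$. But $|Y_{py}|$ divides $|P'^L|=\ell-1$.

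It remains to exclude the groups $A_0$, which are normal in $G_p$. The group $(A_0)_x\cong(A_0)_y$ is nontrivial and normal in $P'$, and it is semiregular on $\Lambda\sm p$. It has order $2$ if $A_0=2^{1+4}$, and otherwise it is a Sylow $\ell$-subgroup of $A_0$.

If $\Lambda$ is a subspace, then $\ell\nmid\lambda$. So $A_0=2^{1+4}$, and $\Lambda$ lies in an eigenspace of a noncentral involution of $A_0$. The ten such eigenspaces give a block system, contrary to Lemma~\ref{basic}(3).

If $\Lambda$ is not a subspace, then $J=1$ and $F$ embeds in $Y_p$. The image meets $A_0$ in a Frobenius group with kernel of order $\alpha$ and complement $(A_0)_x$. The only such subgroup is $13{:}3$ in $\SL(2,13)$. There $\lambda=12$ does not divide $|P|=3$.
\end{proof}

\begin{lemma}\label{onedim}
Let $Y\le\AGamL(1,q)$, and take $y=1$. Then $H=1$, $Y_{py}=\gen\varphi$ is a group of field automorphisms of order $k\geq3$, and $Y_p=\F_q^*\gen\varphi$. One of the following holds.
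\begin{enumerate}
\item[(a)] $\Lambda=W$ is an admissible subgroup and $J=\F_{q_0}^*$, where $\F_{q_0}=\{a:aW\subseteq W\}$. Moreover $k=\lambda/(q_0-1)$, and $\F_q^*$ has a subgroup $\Pi$ of prime order $\pi\ge5$, with $\pi\nmid\lambda$, whose centraliser in $Y_p$ is $\F_q^*$.
\item[(b)] $\Lambda$ is not a subspace, $q=16$, $\alpha=5$, $k=4$ and $J=1$.
\end{enumerate}
In both cases $\sigma$ inverts $\F_q^*/J$. If $J=1$, then $q=2^k$, and $P'$ is generated by a map $\xi\mapsto c\xi^2$ with $c$ primitive.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda$ is not a subspace. Then $J=1$ and $P\cong Y_{py}$ is cyclic, so $H=1$. The sharply $2$-transitive group $F$ embeds in $\GamL(1,q)$. Hence $\alpha$ is prime, and the derived group of $F$ consists of dilatations. For this paragraph only, take their centre to be $1$. Then $P'=\gen\psi$ is a group of field automorphisms, and $y=1-\zeta$ with $\zeta$ of order $\alpha$. By Lemma~\ref{basic}(3), $Y_p$ is generated by $\psi$ and multiplication by $y^\psi/y$. So $y^\psi/y$ is primitive, which forces $q=2^\lambda$ and $y$ primitive. As $\psi^{\lambda/2}$ inverts $\zeta$, we have $y^{\sqrt q-1}=\zeta^{-1}$. Thus $2^{\lambda/2}+1=\lambda+1$, and (b) holds.

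Now let $\Lambda=W$ be a subspace. By Lemma~\ref{basic}(3) it is admissible. As $W\neq\F_q$, its dimension over $\F_{q_0}$ is at least two. Let $S$ be its stabiliser in $\GamL(1,q)$. Since $S/\F_{q_0}^*$ is cyclic, an element of $S$ fixing $1$ fixes every $\F_{q_0}$-subspace of $W$. It is therefore trivial on $W$, and hence trivial. So $S=P'^L$ is regular on $W\sm0$, and $H=1$.

Write $q=\ell^e$. The number $k=\lambda/(q_0-1)\ge3$ divides $e$. If $q=64$, then $|S|=3$ and the nonzero elements of $W$ have norm $1$ over $\F_4$, contrary to admissibility. So by Zsigmondy's theorem $\ell^e-1$ has a primitive prime divisor $\pi$, and this gives $\Pi$.

The normal subgroups $J$ and $\Pi$ of $Y_p$ meet trivially, so $J\le S\cap\F_q^*=\F_{q_0}^*$. The automorphism $\sigma$ of $Y_p/J$ preserves $(Y_p\cap\F_q^*)/J$, which is the centraliser of the unique subgroup of order $\pi$. The image of $Y_{py}$ meets this centraliser trivially, and hence so does $S/J$. Thus $J=\F_{q_0}^*$ and $|Y_{py}|=k$. Also $Y_p=\gen{S,\varphi}=\F_q^*\gen\varphi$, so (a) holds.

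In both cases $\gen\varphi$ is faithful on the cyclic group $\F_q^*/J$, so $\sigma$ acts trivially on $Y_p/\F_q^*$. Modulo $J$, the involution $\sigma$ therefore exchanges $\varphi$ with some $\varphi c\in P'^L$, where $c\in\F_q^*$. So $\sigma$ inverts $cJ$, and $cJ$ generates $\F_q^*/J$ by Lemma~\ref{basic}(3). If $J=1$, then $\varphi c$ has order $k$, so the primitive element $c$ has norm $1$ over the fixed field of $\varphi$. That field is therefore $\F_2$, and we may take $\varphi$ to be squaring.
\end{proof}

In case (a), let $U$ and $U^*$ be the regular normal subgroups of $F$ and $F^*$. They are noncyclic and minimal normal. For $q$ odd, let $z'\in Q_N\cap K$ act on $L$ as $-1$. For $q$ even, let $z'=1$. Put $z=z'^\sigma\in C_N$ and $z''=z^\tau\in C$. Let $w\in U$ map $p$ to $y$. Conjugation by $\sigma\tau$ maps $F$ to $F^*$ and $\tau$ to $\sigma$, so
\begin{equation}\label{st}
\tau=z'w,\qquad \sigma=z''w^*,\qquad\text{where } w^*=w^{\sigma\tau}\in U^*.
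\end{equation}

\begin{lemma}\label{Xrank}
If $Y$ is affine, then $A$ is intransitive and $X$ is of rank one. In case (a), $\sigma$ centralises $A$ and $A\le\F_q^*$.
\end{lemma}

\begin{proof}
The group $K$ is faithful on $L\cup N$, so it is supersolvable. As $G_p=E_pK$, the group $G_p/C_{G_p}(A)$ is supersolvable too.

In case (a) it follows that $U^*$ centralises $A$. So does $\sigma$, by \eqref{st}. Since $\sigma$ inverts $\F_q^*/J$, we get $A\cap\Pi=1$. Thus $A$ centralises $\Pi$ and lies in $\F_q^*$.

In case (b), some element of $\sigma K$ centralises $A$. It acts on $\F_{16}^*$ by $d\mapsto d^{-2^i}$ for some $i$, so $A$ does not contain $\F_{16}^*$.

In both cases $Y_p/A\cong X_L/C$ is not nilpotent. As $Y_{py}$ is cyclic, $A$ is intransitive. Also $C_N\cong J$ is cyclic, and $|X|$ is divisible by $\pi$ or by $|F^*|=20$. Now apply Lemma~\ref{list}(3) to $X$.
\end{proof}

For $Y$ affine, the symbols $O$, $\bar O$ and $D$ will refer to $X_L$. Thus $C=O{:}C_N$.

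\begin{lemma}
Case (b) does not occur.
\end{lemma}

\begin{proof}
Here $X_{LN}=K/A$ is a nonabelian quotient of $15{:}4$, and $t>4$. So $A=1$, and $X$ is $\PGamL(2,16)$ or $\PGamU(3,4)$. Let $j$ be the involution of $P$. It acts on $D$ by $d\mapsto d^4$. The element $\sigma$ is conjugate in $F^*$ to $j^\tau\in jO$. In $\PGamL(2,16)$ it therefore acts on $D$ by $d\mapsto d^{-4}$, contrary to Lemma~\ref{onedim}.

Let $X=\PGamU(3,4)$ and $R=O_2(G_L)$. Then $R$ centralises the chief factor $O/Z(O)$, so it induces an elementary abelian group of automorphisms of $O$. Since $R/O$ is elementary abelian too, all squares in $R$ lie in $Z(O)$.

The linear part of $\tau$ on $L$ is that of $j$, so $\tau=jv$ with $v\in R$. From $\tau^2=1$ we get $j^\tau=jv^2$. Hence $j^\tau\in P''$ moves $N$ within its $Z(O)$-orbit. This means that three elements of $\Lambda^*$ lie on a block of the unital on $\Gamma(p)$. As $F^*$ is $2$-transitive on the five elements of $\Lambda^*$, they all lie on that block. This contradicts the dual of Lemma~\ref{basic}(3).
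\end{proof}

\subsection{Recognising the covers of affine planes}
In this subsection we assume case (a). Let $T$ be the preimage of $\F_q^*$ in $K$. As $\sigma$ inverts $\F_q^*/J$, the map $g\mapsto(g^L,(g^\sigma)^L)$ gives an identification
\[
T=\{(a,b)\in\F_q^*\times\F_q^*:ab\in J\}.
\]
Here $\sigma$ exchanges the coordinates, and $A\le\{(a,a):a^2\in J\}$.

\begin{lemma}\label{socle}
We have $D=T/A$, and the socle of $X$ is $\PSL(2,q)$, $\Sz(q)$ or $\Ree(q)$.
\end{lemma}

\begin{proof}
The subgroup of order $\pi$ of $T/A$ lies in the derived group of $K/A=X_{LN}$, hence in $D$. Its centraliser is the abelian group $T/A$, so $D=T/A$. As $D$ is cyclic and $J\times J\le T$, the group $A$ contains $(a,a)$ for all $a\in J$. Thus $\sigma$ inverts $D$, and $|D|$ is $q-1$ or $(q-1)/2$.

The quotient of $X$ by its socle is supersolvable, so $U^*$ lies in the socle. By \eqref{st}, $\sigma$ is an inner-diagonal automorphism. If the socle were $\PSU(3,r)$, then $\sigma$ would act on $D$ by $d\mapsto d^{-r}$, which is not inversion. So the socle is $\PSL(2,r)$, $\Sz(r)$ or $\Ree(r)$, and $|D|$ is $r-1$ or $(r-1)/2$.

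If $r$ is a power of $\ell$, this gives $r=q$. Otherwise $\ell=2$, because $U^*$ is not cyclic. Then $|D|=q-1$ is odd, so the socle is $\PSL(2,2q-1)$ and $|U^*|=4$. But then $J=1$, $k=3$, $q=8$ and $r=15$, which is absurd.
\end{proof}

The $\ell$-group $U^*$ fixes a unique line $u\in\Gamma(p)$, and $F^*$ fixes $u$.

\begin{lemma}\label{split}
The socle of $X$ is $\PSL(2,q)$. Moreover, $G_L$ has a normal subgroup $V$ that is regular on $L$ and has the following property. If $[y]\in V$ maps $p$ to $y$, then $\tau=\tau_0[y]$, where $\tau_0\in z'O$ maps $N$ to $u$.
\end{lemma}

\begin{proof}
\emph{Step 1: a complement.} The translation group of $Y$ lies in the derived group of $Y$, so it centralises the cyclic $\ell'$-group $C/O$. Its preimage in $G_L$ therefore has a normal Sylow $\ell$-subgroup $R$, and $G_L=RK$. The chief factor $\bar O$ is central in $\bar R=R/\Phi(O)$.

We claim that $\bar R=\bar O\times V$ with $V$ invariant under $G_L$. If $J\ne1$, take $V=C_{\bar R}(C)$. If $J=1$, then $q$ is even and $|K|$ is odd. The group $U$ gives involutions in $\bar R\sm\bar O$, and $K$ is transitive on the nontrivial cosets of $\bar O$. So $\bar R$ is elementary abelian, and Maschke's theorem applies.

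Let $\Omega$ be the set of $\Phi(O)$-orbits on $\Gamma(p)\sm L$. Extend the action of $B$ on $\Omega$ to $G_L$ by letting $V$ act trivially. The orbits of $N$ and $u$ are distinct, by the dual of Lemma~\ref{basic}(3). Identify $\Omega$ with $\F_q$ so that these orbits are $0$ and $1$, the group $R$ acts by translations, and $K$ acts semilinearly. Let $\iota\colon U\to\F_q$ record the translations. This is a $P'$-equivariant homomorphism, and $\iota(w)=0^\tau$ is a fixed point of $P''$.

\emph{Step 2: a second equivariant map.} Let $O_u$ be the conjugate of $O$ fixing $u$. Then $U^*\le Z(O_u)$. For $\Sz(q)$ this holds because $U^*$ has exponent $2$. For $\Ree(q)$ it holds because $U^*$ has exponent $3$ and is inverted by $z''$.

Put $m=1$, $\theta+1$ or $\theta+2$ for $\PSL(2,q)$, $\Sz(q)$ or $\Ree(q)$ respectively, where $\theta=\sqrt{\ell q}$. A diagonal automorphism fixing $L$ and $u$ that acts on $\bar O$ as $d$ acts on $Z(O_u)\cong\F_q$ as $d^{-m}$. These automorphisms are transitive on $Z(O_u)\sm1$.

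For $1\neq v\in U$, let $\omega(v)\in\Omega$ be the orbit containing the image of $L$ under $v^{\sigma\tau}$. Put
\[
f(v)=\frac1{1-\omega(v)},\qquad f(1)=0.
\]
Then $f(w)=1$. By the previous paragraph, $f(v)^m$ is the coordinate of $v^{\sigma\tau}$ in $Z(O_u)$, when $w^*$ has coordinate $1$. So $v\mapsto f(v)^m$ is an injective homomorphism.

By the same transitivity, we may take $L$, $u$ and $w^*$ to be defined over the prime field. Then $\sigma=z''w^*$ commutes with the field automorphisms, and it inverts the diagonal automorphisms fixing $L$ and $N$. So $\sigma$ acts on $K^\Omega\le\GamL(1,q)$ as conjugation by $\xi\mapsto1/\xi$. For $g\in P$, the element $g^\tau=(g^\sigma)^{\sigma\tau}$ fixes $1\in\Omega$ and has the same linear part as $g$. It follows that $f$ is $P'$-equivariant.

\emph{Step 3: comparing the two maps.} If $\iota(w)=1$, then $f=\iota$. This is the case when $J\ne1$, for then $P''$ contains a nontrivial dilatation of $\Omega$.

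Suppose that $\iota(w)\ne1$. Then $J=1$. The generator $g$ of $P'$ that acts on $L$ as $\xi\mapsto c\xi^2$ acts on $\Omega$ as $\xi\mapsto b\xi^2$, for some $b\ne1$. The generator $g^\sigma$ of $P$ acts on $\Omega$ as $\xi\mapsto b^{-1}\xi^2$, which fixes $0$ and $b$. So $\iota(w)=1+b$. Also, the element of $T$ that acts on $L$ as $c$ acts on $\Omega$ as $b^2$.

The additive map $1+g$ sends $1$ to $\iota(w)$, is invertible on $\iota(U)$, and has kernel $\{0,b^{-1}\}$. Hence $1\in\iota(U)+\varepsilon$ for some $\varepsilon$ in this kernel. Since $P'$ is abelian, equivariance gives a homomorphism $\iota'$ with $f(v)=\iota'(v)+\varepsilon$ for all $v\ne1$.

Suppose that $\varepsilon\ne0$. The function $(\iota'(v)+\varepsilon)^m-f(v)^m$ on the $\F_2$-space $U$ is nonzero at exactly one point, so it has degree $\dim U\ge2$. But its degree is at most $2$, and at most $1$ if $m=1$. So $|U|=4$, and the socle is $\Sz(8)$.

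In this case, summing the $P'$-orbits of $1$ gives $1+c+c^3=0$ and $1+b+b^3=\varepsilon\ne0$. So $b^2$ is a Galois conjugate of $c^{-1}$. We can therefore choose coordinates on $\bar O$, $V$ and $Z(O)$ in which $T$ acts as $d$, $d^{-1}$ and $d^5$, and $P$ acts as $\Aut(\F_8)$. The group $Z(O)$ is central in $R$, and squaring $\bar R\to Z(O)$ is a $K$-equivariant map of degree at most $2$. By comparison of weights it has the form
\[
(o,v)\mapsto o^5+\varepsilon_1o^2v^4+\varepsilon_2v^2,\qquad \varepsilon_1,\varepsilon_2\in\F_2.
\]
The involution $w$ has coordinates $(o,1)$ with $o\notin\F_2$, since $P$ does not fix $1+b$. None of the four polynomials $o^5+\varepsilon_1o^2+\varepsilon_2$ has a root in $\F_8\sm\F_2$. This contradiction shows that $\varepsilon=0$.

\emph{Step 4: conclusion.} In all cases $f$ is now a homomorphism. So $(1+\xi)^m=1+\xi^m$ for all $\xi\in f(U)$. For $m=\theta+1$ this says $\xi^\theta=\xi$, and for $m=\theta+2$ it says $(\xi-1)(\xi^\theta-\xi)=0$. Either way $\xi\in\F_\ell$. As $U$ is not cyclic, $m=1$. So the socle is $\PSL(2,q)$, and $\Phi(O)=1$.

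It remains to arrange that $\iota(w)=1$. Suppose that $\iota(w)=1+b$, and let $\sum a_iZ^i$ be the minimal polynomial of $g$ on $U$. Then $b$ and $c$ are both roots of $\sum a_i\xi^{2^i-1}$, which has degree $k$. As $c$ generates $\F_{2^k}$, they are Galois conjugates. Hence there is a $K$-isomorphism $V\to O$, and it maps the $P$-fixed element $[y]$ to $b$. Replacing $V$ by the graph of this isomorphism changes $\iota(w)$ to $1$.
\end{proof}

\begin{proposition}\label{isW}
If $Y$ is affine, then $\Gamma\cong\AG(2,q;W_1)$ for an admissible subgroup $W_1$.
\end{proposition}

\begin{proof}
The last term $\tilde S$ of the derived series of $G_p$ is a perfect central extension of $\PSL(2,q)$, and $q\ne4,9$. The group $\tilde S\cap K\le T$ is inverted by $\sigma$, so it consists of pairs $(a,a^{-1})$. For $q$ odd, $\tilde S$ contains the central element $[z,\sigma]=(-1,-1)$, because $\tilde ST/\tilde S$ is abelian. So $\tilde S=\SL(2,q)$, and $\tilde S\cap K$ is regular on $L\sm p$.

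We may thus identify the points collinear with $p$ with the nonzero vectors of the natural module $\F_q^2$. The lines through $p$ become the $1$-spaces. For $q$ odd, $z$ acts as the reflection fixing $L$ pointwise and negating $N$. So $\sigma$ and $\tau_0$ act linearly, with determinant $-1$.

For a vector $v\neq0$, let $[v]$ be the element that maps $p$ to $v$ in the conjugate of $V$ belonging to the line $pv$. Put $[0]=1$. Then $[v]^h=[v^h]$ for $h\in G_p$, and $[-v]=[v]^{-1}$.

The element $\sigma$ exchanges $x$ and $y$ and acts on $u$ as $-1$, so $u=\gen{x-y}$. The element $\tau_0$ maps $y$ to $-y$ and $N$ to $u$, so it maps $x$ to $x-y$. Hence $\sigma\tau_0$ has order three, and it permutes $y,\ x-y,\ -x$ cyclically. The relation $(\sigma\tau)^3=1$ becomes $[-x][x-y][y]=1$.

The same argument applies to every triangle at $p$. Let $\mathcal D$ be the set of determinants of pairs of independent vectors that are collinear in $\Gamma$. We have shown that
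\begin{equation}\label{rel}
[v][v']=[v+v']\qquad\text{whenever }\det(v,v')\in\mathcal D.
\end{equation}
Here $|\mathcal D|=\lambda\ge3$, and the quotients of elements of $\mathcal D$ generate $\F_q^*$ by Lemma~\ref{basic}(3).

Let $\det(v,v')=\delta\ne0$. Put $n=v+v'$ and $\kappa=[v][v'][-n]$. For $a\in\mathcal D/\delta$, relation \eqref{rel} gives
\[
[v+an][v'-an]=[v][v']\qquad\text{and}\qquad[v'+av][-n-av]=[v'][-n].
\]
So $\kappa$ is centralised by the upper and lower elementary matrices, in the basis $v,n$, with entries in $\mathcal D/\delta$. By Dickson's list these generate a conjugate of $\SL(2,q')$ for some subfield $\F_{q'}$. This subfield contains the quotients of elements of $\mathcal D$, so $q'=q$. Thus $\kappa=\kappa(\delta)$ depends only on $\delta$.

Conjugating $\kappa(\delta)$ by $[v]$ gives $[v'][-n][v]$, which is again $\kappa(\delta)$. So $\kappa(\delta)$ is central in the group $E$ generated by all the $[v]$. Put $\kappa(0)=1$.

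Now let $v,v'$ lie in a common $1$-space, and let $n$ lie outside it. Put $\delta=\det(n,v)$ and $\delta'=\det(n,v')$. Comparing $[n][v][v']$ with $[n][v+v']$ gives
\[
[v][v'][v+v']^{-1}=\kappa(\delta)\kappa(\delta')\kappa(\delta+\delta')^{-1}.
\]
The left side is some $[v'']$, and the right side is centralised by $\tilde S$. So both sides are trivial. Hence $\kappa$ is a homomorphism, and $[v][v']=[v+v']\,\kappa(\det(v,v'))$ for all $v,v'$.

It follows that $E$ is the group of Section~\ref{sec:ex} for $W_1=\ker\kappa=\mathcal D\cup\{0\}$. It is normal in $G=EG_p$. It is regular on the points, because $O_\ell(G_p)=1$. So $\Gamma\cong\AG(2,q;W_1)$. Finally, our two coordinatisations of $L$ have the same translations and the same scalars. So $W_1$ is an image of $W$ under $\GamL(1,q)$, and it is admissible.
\end{proof}

\subsection{Recognising $\mathcal C$}

\begin{proposition}\label{isC}
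If $Y$ is of rank one, then $\Gamma\cong\mathcal C$.
\end{proposition}

\begin{proof}
Suppose first that $A$ is transitive. By the duals of Lemmas~\ref{Ytype} and~\ref{Xrank}, $X$ is also of rank one. Let $\ell$ and $\ell'$ be the characteristics of $Y$ and $X$. The group $E_p\cap K$ centralises $A$ and is faithful on $L\cup N$, so it is an elementary abelian $\ell$-group. Its image in $X$ contains the torus, which therefore has order $\ell$. So either $\ell'=2$ and $\ell+1$ is a power of $2$, or $\ell'$ is odd and $2\ell+1$ is a power of $\ell'$. The same holds with $\ell$ and $\ell'$ exchanged. If $\ell'=2$, this gives $\ell=5$, which fails. If $2<\ell'\le\ell$, it gives $\ell=2\ell'+1$, and $4\ell'+3$ is not a power of $\ell'$.

So $A$ is intransitive. As $Y_p/A$ is supersolvable, we get $Y\le\PGL(2,\ell)$ and $A=J=1$. Hence $P$ is cyclic, $H=1$, and $X_{LN}\cong Y_p$ is a Frobenius group $\ell{:}\lambda$ with $\ell\le2\lambda+1$. By Lemma~\ref{list}(3), $X$ is of rank one. Its torus has order $\ell$ and it has a field automorphism of order $\lambda$, so $\ell\ge2^\lambda-1$. Thus $\lambda=3$, $Y=\PSL(2,7)$, and $X$ is $\PGamL(2,8)$ or $\Sz(8){:}3$.

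In the second case $G_L$ would induce $\GL(3,2)$ on both $C/Z(C)$ and $Z(C)$. Squaring is an equivariant bijection between them, so it would be linear, whereas $C$ is nonabelian. Hence $G_p=\PGamL(2,8)$, $C=\F_8$ and $G_L/C=\GL(C)$. The derivation of \eqref{data} applies to $\Gamma$. It determines $u$ up to conjugacy under $P$, and it gives $\operatorname{Tr}(u)=1$.

The involutions of $F\cong A_4$ act on $C$ as transvections with a common centre or a common axis, which is invariant under $P'$. As $\tau$ normalises $CP$, its centre has trace $0$. The only nonzero vector fixed by $P'$ is $u^2$, of trace $1$. So the involutions have a common axis, namely the unique $P'$-invariant plane. This determines the coset $\tau C$.

It also shows that $G_L$ has an elementary abelian subgroup of order $16$. The groups $H^1(\GL(3,2),\F_2^3)$ and $H^2(\GL(3,2),\F_2^3)$ have order two \cite{Bell}. The nonsplit extension lies in $G_2(3)$, which has $2$-rank three. So $G_L=\AGL(3,2)$. The amalgam of $G_p$ and $G_L$ over $B=\AGamL(1,8)$ is unique, as $B$ has no outer automorphisms. The condition $P^\tau=P''$ leaves two choices for $\tau$. They are exchanged by the outer automorphism of $G_L$ that centralises $B$.

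Thus $(G_p,G_L,B,\sigma,\tau)$ is the same for $\Gamma$ as for $\mathcal C$. Let $\hat G$ be the quotient of $G_p*_BG_L$ by the relation $(\sigma\tau)^3=1$. Its coset graph $\hat\Gamma$ covers both $\Gamma$ and $\mathcal C$, and hexagons lift to hexagons.

The graph $\mathcal C$ has diameter four, so its fundamental group is generated by circuits of length $6$ and $8$. Two noncollinear points have as common neighbours the $36$ nonsingular vectors of an elliptic $6$-space, and the orthogonality graph on these is connected. So circuits of length $8$ decompose into hexagons, and $\hat\Gamma=\mathcal C$. The covering $\mathcal C\to\Gamma$ is injective, because $\mathcal C$ has diameter four and $\Gamma$ has girth six.
\end{proof}

\section{The case of two intransitive kernels}\label{sec:intr}

In this section $A$ and $C$ are intransitive, and $\bar B=B/AC$. By Lemma~\ref{basic}(4), $\tau$ does not normalise $P^L$, and so $Y_{py}$ is not cyclic. The dual statements hold too. If $Y$ is affine and $-1\in Y_p$, then $\xi\mapsto y-\xi$ centralises $Y_{py}$. In that case $\tau$ induces an inner automorphism of $Y_{py}$.

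\begin{lemma}
The group $\bar B$ is not solvable.
\end{lemma}

\begin{proof}
Suppose that it is. If $Y$ is affine of degree $3^4$, then $Y_{py}/A_y$ is abelian and $A_y\le P^L$, so $\tau$ normalises $P^L$. Hence each of $X$ and $Y$ is of rank one, $\AGL(2,3)$, $\PSL(3,3)$ or $\PSL(3,2)$. If $Y=\PSL(3,2)$, then $|Y_{py}|=4$, so $C$ has two orbits. This happens for none of the listed groups $X$. Dually, $X\ne\PSL(3,2)$.

If $Y$ is of rank one, then $\bar B$ acts on the $\Phi(O)$-orbits in $L\sm p$, and this is the unique faithful primitive action of $\bar B/\Phi(\bar B)$. In the other two cases $\bar B$ is $S_4$, $\GL(2,3)$ or $\AGL(2,3)$, and it acts on four blocks through its unique quotient $S_4$. This is again the faithful primitive action of $\bar B/\Phi(\bar B)$, unless $\bar B=\AGL(2,3)$, which occurs only for $\PSL(3,3)$.

So $B$ has equivalent nontrivial actions on block systems of $L\sm p$ and of $\Gamma(p)\sm L$. It is then not transitive on their product, a contradiction.
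\end{proof}

Thus $X_L$ and $Y_p$ have the same unique nonabelian composition factor $T$. The quotient of $B$ by its solvable radical is almost simple with socle $T$. It acts on a system of $n$ blocks of $L\sm p$, where the list in Section~\ref{sec:prelim} gives the following possibilities.

\begin{itemize}
\item $T=A_n$, and $Y$ is $A_{n+1}$ or $S_{n+1}$.
\item $T$ is of Lie type and the action is parabolic. This covers the groups with socle $\PSL(d,r)$, the groups $\Sp(2d,2)$, and the three infinite affine families.
\item $(T,n)$ is $(A_5,5)$ or $(A_5,10)$ in affine degree $3^4$, or $(A_7,15)$ in affine degree $2^4$.
\item $Y$ is one of the remaining groups with $Y_p$ almost simple. Then $(T,n)$ is $(A_5,10)$, $(A_6,10)$, $(\PSL(2,11),11)$, $(\PSL(3,2),7)$, $(M_{11},11)$, $(\PSL(3,4),21)$, $(M_{22},22)$, $(M_{23},23)$, $(\PSU(3,5),175)$ or $(McL,275)$.
\end{itemize}

Define $n^*$ in the same way for $X$. As $B$ is transitive on the product of the two block systems, the two actions are inequivalent, they are not parabolic in the same characteristic, and $n^*n$ divides $|\Aut(T)|$. Up to duality, this leaves the following pairs.
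\[
\begin{array}{c|l@{\qquad}c|l}
T&(n^*,n)&T&(n^*,n)\\\hline
A_5&(5,6),\ (10,6)&A_7&(7,15)\\
\PSL(2,7)&(7,8)&A_8&(8,15),\ (8,35)\\
\PSL(2,11)&(11,12)&\PSU(4,2)&(27,40)\\
A_6&(6,6),\ (6,10),\ (6,15)&&
\end{array}
\]

\begin{lemma}\label{four}
We have $C=1$. Either $X,Y\in\{A_7,S_7\}$ and $s=t=6$, or $(X,Y)$ is one of
\[
(S_6,\AGL(2,5)),\qquad (A_8,2^4{:}A_7),\qquad (A_9,\AGL(4,2)).
\]
In all cases $\lambda=t-1$.
\end{lemma}

\begin{proof}
\emph{The pairs with $T=\PSL(2,\ell)$ and $n=\ell+1$, for $\ell=5,7,11$.} Here $Y$ is $\PSL(3,\ell)$ or is affine of degree $\ell^2$. In both cases $Y_p$ induces $\PGL(2,\ell)$ on the blocks; in the affine case this follows from Lemma~\ref{aff}. Since $\PGL(2,\ell)$ has no transitive action of degree $\ell$ for $\ell=7,11$, we get $\ell=5$. Then $t\in\{5,10,15,20,80\}$ and $25\nmid|X_L|$.

Let $Y=\PSL(3,5)$. Then $O_5(Y_p)\le A$, and $O_5(A)_x$ is a normal Sylow $5$-subgroup of $P'$. It acts on the plane $L$ by elations with centre $p$, and it moves $y$ by Lemma~\ref{basic}(2). So $\Lambda$ contains the line $py$ of this plane. By $2$-transitivity $\Lambda$ is a subspace, contrary to Lemma~\ref{basic}(3).

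So $Y$ is affine, $\alpha=5$, and $P'^L$ is cyclic of order $4$ with no nontrivial scalar. The image of $K$ in $S_5$ is transitive in degree $6$ and fixes a point in degree $n^*$, so it is $S_4$. The group $J$ embeds as a cyclic normal subgroup of $S_4$, so $J=1$. Hence $|P|=4$, $|K^L|=96$ and $Y_p=\GL(2,5)$. Moreover $C$ is semiregular with five orbits. So either $X=S_6$ and $C=1$, or $X=\AGamL(2,4)$.

In the second case $X_{LN}\cong S_4$. The involution $\sigma$ is a square in $F^*\cong\AGL(1,5)$, so it acts on $X_{LN}$ as an element of the normal four-group. It therefore normalises the cyclic group $P^{\Gamma(p)}$ of order $4$, a contradiction.

\smallskip
In the remaining cases $X_L$ is almost simple, so $C=1$.

\emph{The pair $(6,6)$.} Here $5$ divides $|P|$, so $\lambda=5$ by Lemma~\ref{basic}(2).

\emph{The pair $(6,10)$.} As $\bar B\le S_6$, the group $Y$ is affine with $Y_p\le\GamL(2,9)$. The group induced by $K^*$ on $\Gamma(p)$ has a normal Sylow $3$-subgroup, and $3$ divides $|P|$. So $3$ divides $\lambda<6$, and $F$ induces at least $A_4$ on the four points of $\Lambda$. By Lemma~\ref{aff}(1), $F^L$ embeds in $\GamL(2,9)$ and meets $\SL(2,9)$ in a group of odd order. So $F^L$ has a normal $2$-complement, a contradiction.

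\emph{The pair $(6,15)$.} Here $P$ is a Sylow $2$-subgroup of $A_5$ or $S_5$. So $\alpha=5$, and $P$ has a cyclic quotient of order $4$, which is false.

\emph{The pair $(8,35)$.} Here $K=S_7$ acts on $L\sm p$ as on triples, with subdegrees $1,4,12,18$, and $\sigma$ induces an inner automorphism of $K$. As $\lambda<8$, we get $\lambda=4$. The group $P''\cong S_3\times S_4$ contains a Sylow $3$-subgroup of $K^*=S_4\wr2$. So its orbit $\Lambda^*\sm L$ is a block of $K^*$, contrary to the dual of Lemma~\ref{basic}(3).

\emph{The pair $(27,40)$.} Here $X=\Sp(6,2)$ and $A=\{\pm1\}$ is semiregular. So $F^*$ and $K^*=3^{1+2}{:}\GL(2,3)$ are faithful on $\Gamma(p)$. The group $P$ has order $48$ and does not contain the centre $Z$ of $O_3(K^*)$. Hence $P$ and $P''$ are complements to $O_3(K^*)$. The subgroup $Q_8$ of $P''$ fixes one $Z$-orbit pointwise and is semiregular on the other $24$ lines. As $\Lambda^*\sm L$ is not a block of $K^*$, we get $\alpha\in\{9,17,25\}$. Only $9$ divides $|X|$, so $F^*\cong\AGL(2,3)$. But this group has no faithful representation of degree less than $8$ in characteristic $2$.

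\emph{The pairs $(7,15)$ and $(8,15)$.} If $Y=\PSL(5,2)$, then $X=A_9$ acts nontrivially on $A=2^4$, which is impossible. So $(X,Y)$ is as stated. The group $K^*$ is $2$-transitive on $\Gamma(p)\sm L$, and $\tau$ induces an inner automorphism of it. So $\lambda=t-1$.
\end{proof}

\begin{proposition}\label{isH}
If $s=t=6$, then $\Gamma\cong\mathcal H$.
\end{proposition}

\begin{proof}
The line $M$ has exactly one point not collinear with $p$. So $G$ is transitive on the pairs $(p,p')$ of points at distance four. Either six or seven lines through $p'$ are at distance three from $p$. If seven are, then $\Gamma$ is a net, and $G_L\geq A_7$ is transitive on six parallel classes, which is impossible. So the number is six, and the same holds dually.

There are $42$ lines at distance three from $p$, and hence $7$ points at distance four. Each of these points is on one line at distance five. Such a line is at distance four from a line through $p$, so it contains at least six of the $7$ points. So the $7$ points form a line, and $\Gamma$ has $50$ points.

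Noncollinearity is therefore a graph of valency $7$ on $50$ vertices whose neighbourhoods are the lines. It has girth five, so it is the Hoffman--Singleton graph \cite{HS}.
\end{proof}

\begin{proposition}\label{isN}
In the other cases of Lemma~\ref{four}, $\Gamma$ is $\mathcal N(25,6)$, $\mathcal N(16,8)$ or $\mathcal N(16,9)$ respectively.
\end{proposition}

\begin{proof}
Let $V_L$ be the translation group of $G_L=Y$. The translation from $p$ to $y$ commutes with $P$. So it maps $N$ to the only line through $y$ that misses $N$. Thus two distinct lines that each meet $L$ in a point are disjoint if and only if they are in the same $V_L$-orbit.

Suppose that a line $N'$ meeting $L$ is at distance five from $x$. The $t$ lines through $x$ that meet $L$ all miss $N'$. So they lie in one $V_L$-orbit, although they are not disjoint. Hence no point and line are at distance five, and $\Gamma$ is a net.

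The kernel of $G$ on the parallel classes contains all conjugates of $V_L$. It is therefore transitive on points, with stabiliser $A$. As $A=1$ for $s=15$ and $|A|=4$ for $s=24$, it has a regular normal Sylow subgroup $E=V_LV_N$. The normaliser of $V_L$ in $E$ is $K$-invariant and larger than $V_L$, so it is $E$. Thus $E=V_L\times V_N$ is a vector space, and $\Gamma$ is the net whose components are the $V_{L'}$ for $L'\in\Gamma(p)$. It remains to see that this net is unique for each $t$.

Let $t=7$. The subspace $V_N$ is a $K$-complement to $V_L$, and $|B:K|$ is odd. So $E=V_L\oplus Z$ as a module for $B=A_7$. As $V_N$ is not $B$-invariant, it is the graph of the unique $K$-isomorphism $Z\to V_L$, and this is not a $B$-isomorphism. So $Z$ is the dual of $V_L$. The components $V_L$ and $V_N^g$, for $g\in B$, are now determined.

For $t=8$, apply this argument to eight of the components and their stabiliser. The ninth component must be $Z$.

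Let $t=5$. The group $G_p$ contains $2.A_6$, in which the stabiliser of $L$ is $\SL(2,5)$. So the Klein images of the components are spanned by six vectors permuted by $A_6$. Their Gram matrix has zero diagonal and a nonzero constant elsewhere, so it has rank five. As the Klein form is nondegenerate, the vectors are dependent, and their sum is zero. By Witt's theorem the configuration is unique up to a similarity of the quadric. The reflection in their span fixes the six vectors and exchanges the two families of planes on the quadric. So the configuration is unique up to $\GL(4,5)$.
\end{proof}

\section{Firm, residually connected and flag-transitive triangle complexes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed geometries have the required properties by Theorem~\ref{old}, Proposition~\ref{crit} and Section~\ref{sec:ex}.

Conversely, let $(\Gamma,G)$ be good. If $\lambda=s$, then collinearity is transitive, so $\Gamma$ is a linear space and Theorem~\ref{old} applies. The case $\lambda=t$ is dual. Now let $\lambda<s,t$. If $A$ or $C$ is transitive, we may assume that $C$ is. Then Lemma~\ref{Ytype} and Propositions~\ref{isW} and~\ref{isC} give (2) or (5). Otherwise Propositions~\ref{isH} and~\ref{isN} give (4) or (6).

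The statement on automorphisms is in Proposition~\ref{crit}. The geometries $\PG(2,q)$ and $\mathcal H$ have polarities, which induce dualities of $\Delta(\Gamma)$. In the other cases $s\ne t$, so $\Gamma$ is not self-dual. Finally, $\Delta(\Gamma)$ is thick exactly when $\lambda\ge3$.
\end{proof}

The parameters are collected below. The last column counts the elements of each type in $\Delta(\Gamma)$.
\[
\begin{array}{c|c|c|c}
\Gamma&(s,t)&\lambda&\text{elements of each type}\\\hline
\PG(2,q)&(q,q)&q&(q^2+q+1)(q+1)\\
\AG(2,q;W)&(q-1,q)&|W|-1&q^3(q+1)/|W|\\
\UH(4)&(4,15)&4&1040\\
\mathcal N(16,9)&(15,8)&7&2304\\
\mathcal N(16,8)&(15,7)&6&2048\\
\mathcal N(25,6)&(24,5)&4&3750\\
\mathcal C&(7,8)&3&1080\\
\mathcal H&(6,6)&5&350
\end{array}
\]

\section{Conclusion}\label{sec:concl}

Theorem~\ref{main} leaves one arithmetical question. We do not know whether there are infinitely many admissible pairs $(q,W)$ with $W\ne\F_q$. This is a problem on primitive elements of finite fields.

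The hypothesis on the gonality cannot be omitted. Let $\Gamma$ have $n\ge8$ points, with all $3$-subsets as lines. Then $S_n$ is transitive on the chambers of $\Delta(\Gamma)$, and each flag of rank two lies in $2(n-5)$ chambers.

In the residue of $(p,L,1)$, an element of type $2$ is an ordered pair $(a,b)$ of points off $L$. An element of type $3$ is a point of $L\sm p$ together with a $2$-set disjoint from $L$. They are incident when the $2$-set contains $a$ but not $b$. This residue is connected, and $\Delta(\Gamma)$ is connected as in Proposition~\ref{crit}.

So gonality two gives infinitely many thick, residually connected and flag-transitive triangle complexes, contrary to what the experiments reported in the arXiv version of \cite{DLT} suggested. We have not classified the examples of gonality two.

\end{document}
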